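# Homomorphism Counts from Topological-Minor-Closed Graph Classes: A Dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lovász (1967) proved that a graph is determined up to isomorphism by the numbers of homomorphisms it receives from all graphs. A central question in the theory of homomorphism indistinguishability is which smaller graph classes suffice. Proper minor-closed and proper immersion-closed classes do not, whereas the graphs excluding $K_5$ as a topological minor do.

We answer the question for every class closed under topological minors. Such a class determines isomorphism if, and only if, it contains *braided cliques* of every order, if, and only if, it distinguishes the Cai–Fürer–Immerman graphs of every complete graph. The theorem contains the weak Roberson conjecture and its analogue for immersions, and its proof does not use the graph minor structure theorem. It also shows that isomorphism is determined by the graphs in which no two vertices are joined by four internally disjoint paths.

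## 1 Introduction

By a theorem of Lovász [11], the homomorphism counts $\hom(F,G)$, with $F$ ranging over all graphs, determine $G$ up to isomorphism. Restricting $F$ yields well-studied relaxations. Graphs of bounded treewidth give equivalence in counting logic [5], and planar graphs give quantum isomorphism [13].

In general, $G$ and $H$ are *homomorphism indistinguishable* over a class $\mathcal F$, written $G\equiv_{\mathcal F}H$, if $\hom(F,G)=\hom(F,H)$ for all $F\in\mathcal F$. We say that $\mathcal F$ *determines isomorphism* if $G\equiv_{\mathcal F}H$ implies $G\cong H$.

### 1.1 Which Classes Determine Isomorphism?

Roberson [16] showed that classes of bounded degree do not determine isomorphism, and conjectured the same for proper minor-closed classes. Neuen and Seppelt [14] proved this *weak Roberson conjecture* for vortex-free classes. Kristjánsson, Moore, Neuen, Roberson, Seppelt, and Young [9] recently proved it in full. Jiménez, Moore, Quiroz, and Yoo [7] obtained the analogue for immersions.

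On the other side, Dvořák [5] showed that the $2$-degenerate graphs determine isomorphism. Neuen and Seppelt [14] showed the same for the graphs excluding $K_5$ as a topological minor.

Both behaviours therefore occur among classes closed under topological minors, a family which includes all minor-closed and all immersion-closed classes. In [7] it is asked what the right level of generality for the negative results is. We determine the exact boundary within this family.

**Definition 1.1.** A *braided $K_t$* consists of *roots* $x_1,\dots,x_t$, a possibly trivial path $Q_{ij}$ starting at $x_i$ for all $i\ne j$, and an edge between the last vertices of $Q_{ij}$ and $Q_{ji}$ for all $i<j$, such that

1. $Q_{ij}$ and $Q_{i'j'}$ are disjoint whenever $i\neq i'$, and
2. for $j\ne j'$, every common vertex of $Q_{ij}$ and $Q_{ij'}$ is at even distance from $x_i$ along both paths.

Every subdivision of $K_t$ is a braided $K_t$. In general, the paths at one root may meet and separate arbitrarily often.

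**Theorem 1.2.** *For a graph class $\mathcal F$ closed under topological minors, the following are equivalent:*

1. *$\mathcal F$ determines isomorphism,*
2. *for every $n$, the two Cai–Fürer–Immerman (CFI) graphs of $K_n$ are distinguished by homomorphism counts from $\mathcal F$,*
3. *for every $t$, the class $\mathcal F$ contains a braided $K_t$.*

Thus the CFI construction [2] is universal for these classes: if $\mathcal F$ fails to distinguish some pair of non-isomorphic graphs, then it fails on a CFI pair.

The first assertion implies the second because the two CFI graphs are non-isomorphic. A graph distinguishes them precisely when it admits a weak oddomorphism to $K_n$ (Theorem 2.4). Hence Theorem 1.2 follows from the next two theorems.

**Theorem 1.3.** *For every $t$ there is an $n$ such that every graph admitting a weak oddomorphism to $K_n$ contains a braided $K_t$ as a subgraph.*

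**Theorem 1.4.** *If $\mathcal F$ is closed under topological minors and contains a braided $K_t$ for every $t$, then $\mathcal F$ determines isomorphism.*

A braided $K_t$ contains $K_t$ both as a minor and as an immersion. So Theorem 1.3 implies the separation theorems of [7] and [9], though not their polynomial bounds. Theorem 1.4 strengthens the $K_5$ theorem of [14] as follows.

**Corollary 1.5.** *The graphs in which no two vertices are joined by four internally disjoint paths determine isomorphism. In particular, so do the graphs excluding both $K_5$ and $K_{2,4}$ as topological minors.*

The number four is optimal, since excluding three such paths leaves only graphs of treewidth at most two.

### 1.2 Techniques

For Theorem 1.3, we first concentrate the oddomorphism on a well-connected vertex set $W$. This uses the parity orientation of tree decompositions from [14]. An uncrossing argument then gives many bundles of paths ending in $W$.

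To obtain a clique minor attached to $W$, we combine a version of Sperner's lemma modulo two with the decomposition of Klein, Plotkin, and Rao [8]. Lemma 3.3 is a rooted form of that decomposition; closely related bounds for region intersection graphs appear in [1]. A rerouting argument in the spirit of Pym [15] links the bundles to the minor.

For Theorem 1.4, we simulate a vertex of large degree by a linear combination of topological minors of a bundle. This is the idea behind the contractors of Lovász and Szegedy [12], which are used in [14]. There, as in [5], one may insert gadgets of one's choice. Here the bundle is given, and it need not even contain a subdivision of $K_{2,4}$. The typical example is a subdivided Farey graph, whose role in edge-connectivity was identified by Kurkofka [10].

We therefore analyse arbitrary systems of edge-disjoint paths. Section 4 finds in each of them a smaller system together with a sequence of bypasses, similar to the vines that go back to Dirac [4]. Section 5 uses the bypasses to increase the simulated degree by one.

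## 2 Preliminaries

### 2.1 Graphs

Graphs are finite and simple unless they are called multigraphs. A *separation* of $F$ is a pair $(X,Y)$ with $X\cup Y=V(F)$ and no edge between $X\setminus Y$ and $Y\setminus X$. Its *order* is $|X\cap Y|$. A *$K_h$-model* consists of $h$ disjoint, connected, pairwise adjacent *branch sets*.

**Theorem 2.1** ([3]). *For every $k$, every graph has a tree decomposition of adhesion at most $k$ in which every bag $W$ has the following property: if $1\le i\le k$ and $(X,Y)$ is a separation of order at most $i$, then $|X\cap W|\le i$ or $|Y\cap W|\le i$.*

By Menger's theorem, for $k\ge2$, any two $k$-subsets of such a bag are joined by $k$ disjoint paths.

**Theorem 2.2** ([17, Section 5]). *Let $S\subseteq V(F)$ and consider a $K_h$-model in $F$ with $h\ge2|S|$. Suppose that there is no separation $(X,Y)$ of order less than $|S|$ such that $X$ contains $S$ and is disjoint from some branch set. Then, for every partition $S_1,\dots,S_p$ of $S$, there are disjoint connected subgraphs $T_1,\dots,T_p$ with $V(T_i)\cap S=S_i$.*

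### 2.2 Oddomorphisms

**Definition 2.3** ([16]). Let $\varphi\colon F\to K_n$ be a proper colouring. A vertex is *odd* (*even*) if it has an odd (even) number of neighbours in each colour other than its own. The colouring is an *oddomorphism* if every vertex is odd or even and every colour class contains an odd number of odd vertices. It is a *weak oddomorphism* if its restriction to some subgraph is an oddomorphism to $K_n$.

**Theorem 2.4** ([16, Corollary 3.7 and Theorem 3.13]). *The two CFI graphs $G_0,G_1$ of $K_n$ are non-isomorphic. Moreover, $\hom(F,G_0)\ne\hom(F,G_1)$ if, and only if, $F$ admits a weak oddomorphism to $K_n$.*

## 3 From Oddomorphisms to Braided Cliques

In this section we prove Theorem 1.3. Fix $t$ and put
$$m=8t,\qquad k=m^2,\qquad h=3m^2.$$
Let $n$ be sufficiently large in terms of $t$. After passing to a subgraph, we have an oddomorphism $\varphi\colon F\to K_n$.

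Write $O_c$ for the set of odd vertices of colour $c$. Let $X\subseteq V(F)$, and suppose that no edge between the colours $c$ and $c'$ has exactly one end in $X$. Counting such edges inside $X$ gives
$$|X\cap O_c|\equiv|X\cap O_{c'}|\pmod 2.\tag{1}$$

### 3.1 Concentrating the Parity

Take the tree decomposition of Theorem 2.1. Each tree edge induces a separation $(X,Y)$ of order at most $k$. By (1), exactly one side contains an odd number of vertices of $O_c$ for all $c\notin\varphi(X\cap Y)$. Orient the tree edge towards that side, and let $W$ be the bag at a sink.

The branches at this node partition $V(F)\setminus W$ into sets $D$. The neighbours of $D$ outside $D$ lie in an adhesion set $S_D\subseteq W$ of size at most $k$. Moreover, $|D\cap O_c|$ is even for all $c\notin\varphi(S_D)$.

A *palette* is a set of more than $k$ colours. Put $V_I=\varphi^{-1}(I)$. For disjoint palettes $I,J$, let $F[I,J]$ be the bipartite graph on $V_I\cup V_J$ formed by the edges between the two sets.

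**Lemma 3.1.** *One can assign to every palette $I$ a set $O_I\subseteq V_I$ of odd size such that the following holds. For disjoint palettes $I,J$ and every component $C$ of $F[I,J]$, we have $|C\cap O_I|\equiv|C\cap O_J|\pmod 2$. If these numbers are odd, then $C\cap W$ contains a vertex of every colour in $I$.*

*Proof.* Choose $c_0\in I$ and, for each $D$, a colour $c_D\in I\setminus\varphi(S_D)$. Put
$$O_I=O_{c_0}\mathbin{\triangle}\bigcup_D(D\cap O_{c_D}).$$
This set has odd size.

By (1), $|C\cap O_c|$ has the same parity $\pi$ for all $c\in I\cup J$. Likewise, $|C\cap D\cap O_c|$ has the same parity $\pi_D$ for all $c\in(I\cup J)\setminus\varphi(C\cap S_D)$, because this set of colours meets both $I$ and $J$. Hence both $|C\cap O_I|$ and $|C\cap O_J|$ have parity $\pi+\sum_D\pi_D$.

If a colour $c\in I$ is missing from $C\cap W$, then the sets $C\cap D\cap O_c$ partition $C\cap O_c$. Thus $\pi\equiv\sum_D\pi_D$, and both numbers are even. ∎

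### 3.2 Bundles

**Lemma 3.2.** *Let $I,J$ be disjoint palettes with $|J|>k+m$. Then $F[I,J]$ contains $m$ paths from one vertex of $V_I$ to distinct vertices of $W$, no two of which share a vertex of $V_J$.*

*Proof.* For $X\subseteq V_I$, let $\partial X$ be the set of vertices of $V_J$ with neighbours in both $X$ and $V_I\setminus X$. Put $f(X)=|\partial X|+|X\cap W|$. Checking the contribution of each vertex shows that
$$f(X\setminus Y)+f(Y\setminus X)\le f(X)+f(Y).$$

Suppose that the paths do not exist. Give capacity one to the vertices of $V_J$ and to new edges from $W\cap V_I$ to a sink. By the max-flow min-cut theorem, every vertex of $V_I$ lies in a set $X$ with $f(X)<m$. Choose a cover of $V_I$ by such sets of minimum total size. By the inequality, it is a partition. So some part $X$ has $|X\cap O_I|$ odd.

The set $J'=J\setminus\varphi(\partial X)$ is a palette, and $X$ is a union of sets $C\cap V_I$ for components $C$ of $F[I,J']$. One of these components meets $O_I$ in an odd number of vertices. Lemma 3.1 gives $|X\cap W|\ge|I|>m$, a contradiction. ∎

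### 3.3 Clique Minors

**Lemma 3.3.** *Let $\psi$ map the vertices of a graph to a metric space. Consider a family of connected vertex sets, called regions, each with an image of diameter at most $1$. Then one of the following holds.*

1. *There is a $K_h$-model in which every branch set contains a region.*
2. *The regions can be partitioned into clusters such that the image of each cluster has diameter at most $28h+3$, and the regions containing any given vertex belong to at most $h2^h$ clusters.*

*Proof.* Delete all vertices and edges that lie in no region. A *step* in a subgraph is a path of that subgraph contained in one region. We measure distance in a subgraph by the number of steps. The map $\psi$ does not increase this distance.

Fix a root in every connected induced subgraph, and call the distance from the root the *level*. A region within the subgraph occupies at most two consecutive levels. A vertex of level $\ell>0$ is joined to level $\ell-1$ by a step all of whose other vertices have level $\ell$. Concatenating such steps gives a *descending path* to the root.

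There are two ways to divide the levels into bands of two consecutive levels. Each region in the subgraph lies in a band for at least one of them. Starting from a component $F_0$, we can therefore choose for every region $R$ a sequence
$$F_0\supseteq F_1\supseteq\dots\supseteq F_h\supseteq R,$$
where $F_s$ is a component of a band of $F_{s-1}$. For each of the $2^h$ sequences of divisions, the resulting graphs $F_h$ are disjoint.

Among the regions with the same sequence of divisions and the same $F_h$, take a maximal family whose images are pairwise at distance greater than $14h$. If this family always has fewer than $h$ members, assign each region to a nearest member. This gives the second outcome.

Otherwise, take $h$ such regions $R_1,\dots,R_h$ in one $F_h$. For $s=h,\dots,0$, we construct disjoint connected sets $B_1,\dots,B_h,A_s,\dots,A_{h-1}$ in $F_s$ such that

- every $A_p$ is adjacent to every $B_i$,
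- $R_i\subseteq B_i$, and $\psi(B_i)$ lies within distance $7(h-s)$ of $\psi(R_i)$,
- some $w_i\in B_i$ is at distance at least $3$ in $F_s$ from all sets $A_p$.

Start with $B_i=R_i$. For the step from $s$ to $s-1$, let $F_s$ lie in levels $\ell$ and $\ell+1$ of $F_{s-1}$. We have $\ell\ge6$, since the $R_i$ are far apart. Let $A_{s-1}$ consist of all vertices of level at most $\ell-6$. It is connected through descending paths.

Extend $B_i$ along a descending path from $w_i$, stopping just before $A_{s-1}$. The part of this path in the band consists of at most two steps of $F_s$, so it avoids the old sets $A_p$. The whole path has at most seven steps, so the $B_i$ remain disjoint. Take a vertex of level $\ell-3$ on the path as the new $w_i$.

Finally, the sets $B_i\cup A_{i-1}$ form the required model. ∎

**Lemma 3.4.** *There is a number $n_0=n_0(t)$ such that the vertices of any $n_0$ colours contain a $K_h$-model in which every branch set meets $W$.*

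*Proof.* Put $d=h2^h$. Triangulate the standard simplex $\Delta^d$ with mesh $\varepsilon$ in the maximum norm, where $(28h+3)\varepsilon<1/(d+1)$. Assign two palettes to every vertex of the triangulation, all pairwise disjoint. This determines $n_0$.

Let $\psi$ send a vertex of $F$ with one of these colours to the corresponding vertex of the triangulation. For a face $\sigma$ of the triangulation, let $F_\sigma=F[\psi^{-1}(\sigma)]$. By Lemma 3.1, for a component $C$ of $F_\sigma$, the parity of $|C\cap O_I|$ is the same for all palettes $I$ belonging to $\sigma$. Call $C$ *odd* if this parity is odd. Odd components meet $W$.

Apply Lemma 3.3 with the metric scaled by $1/\varepsilon$. As regions, take the components of the graphs $F_\sigma$ that meet $W$. The first outcome proves the lemma, so assume the second.

By the choice of $\varepsilon$, each cluster has a coordinate in $\{0,\dots,d\}$ that is positive on its whole image. Label the regions of the cluster by this coordinate. Regions with a common vertex then carry at most $d$ different labels.

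A *lift* of a chain of faces $\sigma_0\subsetneq\dots\subsetneq\sigma_i$ is a sequence $C_0\subseteq\dots\subseteq C_i$, where $C_p$ is a component of $F_{\sigma_p}$ and $C_0$ is odd. All its members are regions.

Deleting one face from the chain sends the formal sum of its lifts, modulo two, to the sum of the lifts of the shorter chain. For $\sigma_p$ with $p>0$, this holds because $C_0$ determines the lift. For $\sigma_0$, it holds because $C_1$ is odd exactly when it contains an odd number of odd components of $F_{\sigma_0}$.

Let $\Delta^i$ be the face of $\Delta^d$ on the coordinates $0,\dots,i$. Let $r_i$ count the lifts of chains of $i+1$ faces in $\Delta^i$ that carry all labels $0,\dots,i$. No other labels occur over $\Delta^i$. The number $r_0$ is odd.

For $i\ge1$, count the pairs consisting of a lift of a chain of $i+1$ faces in $\Delta^i$ and a member whose deletion leaves exactly the labels $0,\dots,i-1$. Modulo two, their number is $r_i$. On the other hand, a chain of $i$ faces extends in two ways, unless it lies in the boundary of $\Delta^i$, where it extends in one way. On the boundary, the labels $0,\dots,i-1$ occur together only over $\Delta^{i-1}$. Hence $r_i\equiv r_{i-1}$.

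Thus $r_d$ is odd. This gives nested regions with $d+1$ different labels, a contradiction. ∎

### 3.4 Linking

*Proof of Theorem 1.3.* On pairwise disjoint sets of colours, take $m$ bundles from Lemma 3.2 and a model from Lemma 3.4. The bundles consist of $k=m^2$ paths with distinct ends in $W$. By the choice of $W$, there is a family $\mathcal L$ of $k$ disjoint paths from distinct branch sets to these ends.

Form a bipartite multigraph between $\mathcal L$ and the bundle paths, with an edge $(L,Q,z)$ for every common vertex $z$ of $L$ and $Q$. Each path prefers vertices closer to its start, with ties broken arbitrarily. Take a stable matching; the algorithm of Gale and Shapley [6] applies to multigraphs as well. The matching is maximal, so it has at least $k/2$ edges.

For each matched edge $(L,Q,z)$, truncate both paths at $z$. Discard all unmatched paths, and let $Z$ be the set of the vertices $z$. By stability, a truncated path of $\mathcal L$ meets the truncated bundle paths only in its last vertex.

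Obtain $F'$ from $F$ by deleting all vertices of truncated bundle paths except those in $Z$. It contains the model and the truncated paths of $\mathcal L$. Choose a separation $(X,Y)$ of $F'$ of minimum order such that $X$ contains $Z$ and is disjoint from some branch set. Put $S=X\cap Y$. Since $(Z,V(F'))$ qualifies, $|S|\le k$.

Every branch set meets $Y$. So each truncated path of $\mathcal L$, together with its branch set, meets $S$. A vertex lies in at most two of these unions. Hence
$$|S|\ge|Z|/2\ge16t^2.$$

By minimality and Menger's theorem, $F'[X]$ contains $|S|$ disjoint paths from $Z$ to $S$, each meeting $Z$ only in its first vertex. At least $h-|S|\ge2|S|$ branch sets lie in $Y\setminus X$. By minimality again, Theorem 2.2 applies to them and to $S$ in $F'[Y]$. Consequently, any disjoint pairs of those first vertices can be joined by disjoint paths in $F'$ with no inner vertex in $Z$.

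At least $t$ bundles contain $t$ or more of the first vertices, since otherwise there would be fewer than $2tm=16t^2$ in total. Join these $t$ bundles pairwise. Two paths of one bundle meet only in $V_I$, hence at even distance from the root. We obtain a braided $K_t$. ∎

## 4 Flows

This section provides the combinatorial tools for Theorem 1.4.

A *$q$-flow* from $u$ to $v$ is an acyclic directed multigraph that is the union of $q$ edge-disjoint $u$–$v$ paths, its *wires*. The edges entering $v$ are its *exits*. We fix a topological order, to which the words "earlier" and "later" refer. A *subflow* is a flow from $u$ to $v$ contained in it; its wires need not be wires of the original flow.

A *$q$-rail* is a series composition of flows, its *pieces*, each with at least $q$ wires. The ends of the pieces are the *joints*. In a rail, $a\le b$ means that there is a directed path from $a$ to $b$.

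**Observation 4.1.** *Let $I$ be a set of inner vertices of a $Q$-flow. If every vertex of $I$ lies on at most $p$ wires, then there is a subflow with $\lfloor Q/p\rfloor$ wires that are disjoint on $I$. In particular, if $Q\ge q^2$, there is a $q$-subflow whose wires either all pass through one vertex of $I$ or are disjoint on $I$.*

To see this, scale the flow by $1/p$ and use the integrality of maximum flows.

### 4.1 Avoidable Zones

A set of vertices in a flow $N$ from $u$ to $v$ is *avoidable* if some directed $u$–$v$ path of $N$ misses it.

**Lemma 4.2.** *For every $q$ there is a $Q$ such that every $Q$-flow $N$ contains a $q$-rail from $u$ to $v$ with the following property. The inner vertices of each piece are partitioned into three possibly empty zones $Z_1,Z_2,Z_3$, each avoidable in $N$, and the piece has no edge from $Z_i$ to $Z_j$ for $i>j$.*

*Proof.* Put $p=2q+1$ and $g=q+2p$. Call a vertex *heavy* if it lies on at least $2g$ wires. Both $u$ and $v$ are heavy. It suffices to construct, from every heavy $x\ne v$, a piece ending at a later heavy vertex.

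Let $\lambda(x,y)$ be the maximum number of edge-disjoint directed $x$–$y$ paths. Let $y$ be the earliest heavy vertex after $x$ with $\lambda(x,y)\ge g$.

Suppose first that $\lambda(x,y)<2g$. Take a maximum $x$–$y$ flow and the source side $S$ of a minimum cut. The paths of the flow leave $S$ once and do not return. Some wire of $N$ through $x$ uses no cut edge, so it stays in $S$ after $x$. Some wire through $y$ uses no cut edge, so it avoids $S$ before $y$. Thus the inner vertices inside and outside $S$ form two avoidable zones.

Now suppose that $\lambda(x,y)\ge2g$. Let $y'$ be the last heavy vertex before $y$. If $y'\ne x$, there is a set $S$ containing $x$ but not $y'$ that is left by fewer than $g$ edges. Then $g$ of the $x$–$y$ paths stay in $S$, while some wire through $y'$ avoids $S$ up to $y'$. So, whether or not $y'=x$, there are $g$ edge-disjoint $x$–$y$ paths whose inner vertices up to $y'$ form an avoidable zone.

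It remains to treat the set $I$ of vertices strictly between $y'$ and $y$ in the order. None of them is heavy. By Observation 4.1, if $Q$ is large, there are as many $u$–$v$ paths as we wish that are disjoint on $I$. Call them *tracks*. From now on, only intersections within $I$ count.

If a track meets fewer than $p$ of our $g$ paths, discard those paths; the part of the rest within $I$ is avoidable. Otherwise, for a track $T$, let $\theta^-(T)$ be the earliest vertex up to and including which it meets $p$ paths. Let $\theta^+(T)$ be the latest vertex from which on it meets $p$ paths.

Suppose that $\theta^+(T)$ is earlier than $\theta^-(T')$ for some tracks $T,T'$. After discarding at most $2p$ paths, the rest avoid $T'$ before $\theta^-(T')$ and avoid $T$ from there on. This divides their part within $I$ into two avoidable zones.

Otherwise, there is a vertex $\theta$ such that every track meets $p$ paths up to $\theta$ and $p$ paths from $\theta$ on. By the pigeonhole principle, there are $p+1$ tracks for which these two sets of paths can be chosen the same. We use only these tracks.

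Follow each path of the first set in turn from $x$ until it meets a track not yet taken, and assign that track to it. One track is left over, and it avoids all these initial segments. Do the same backwards from $y$ with the second set.

At least $p-1=2q$ tracks are assigned both times. Splicing gives $2q$ paths from $x$ to $y$ that use every edge at most twice, so their union contains a $q$-flow. Within $I$, one leftover track avoids this flow up to $\theta$, and the other avoids it after $\theta$. ∎

### 4.2 Vines

Let $R$ be a rail from $u$ to $v$ in $N$. An *arc* is a non-trivial directed path of $N$ whose ends lie on $R$ but whose edges and inner vertices do not. A pair $(a,b)$ of vertices of $R$ is *compatible* if $a\not\le b$, or if $a=b$ is a joint.

A *vine* is a sequence of arcs $\alpha_1,\dots,\alpha_s$, where $\alpha_i$ runs from $b_i$ to $a_i$, such that $(a_i,b_{i+1})$ is compatible for $0\le i\le s$. Here $a_0=u$ and $b_{s+1}=v$. In particular, $b_1=u$ and $a_s=v$.

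To *thin* a piece means to replace it by a subflow, possibly with a new joint. Arcs are then prolonged inside the old piece until they reach the new rail. Thinning preserves compatibility.

**Lemma 4.3** (Vine lemma). *For every $q$ there is a $Q$ such that every $Q$-flow contains a $q$-rail from $u$ to $v$ with a vine $\alpha_1,\dots,\alpha_s$ whose arcs share no edges or inner vertices, and joints $z_1=u,z_2,\dots,z_s\neq v$ satisfying $a_{i-1}\le z_i\le b_{i+1}$ for all $i$.*

*Proof.* Apply Lemma 4.2 with a much larger value of $q$. The joints and zones form an ordered partition of the rail.

For each zone, take a $u$–$v$ path avoiding it. Keep the subpath from its last vertex in an earlier part of the partition to its next vertex on the rail. If this subpath is an edge of the rail, thin the piece by dropping the wire through that edge. The resulting arcs, in the order of the zones, form a vine. For each piece, at most one arc has both ends among its inner vertices, namely the arc for its middle zone.

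We may *tidy* a vine by two operations:

- If $(a_i,b_l)$ is compatible and $l\ge i+2$, delete $\alpha_{i+1},\dots,\alpha_{l-1}$.
- If $\alpha_i$ and $\alpha_l$, with $i<l$, share an edge or an inner vertex, replace $\alpha_i,\dots,\alpha_l$ by one arc from $b_i$ to $a_l$.

First exhaust the first operation. Then $a_i\le b_l$ whenever $l\ge i+2$. If both $a_i$ and $a_l$ are inner vertices of one piece, then so is $b_l$. Hence at most three arcs end inside any piece. Symmetrically, at most three start there. Now exhaust both operations.

A *conflict* is a pair $(a_i,b_l)$ with $l\ge i+2$ such that either both vertices are inner vertices of one piece, or $l=s+1$ and $a_i$ is an inner vertex of the last piece. Each piece has at most twelve conflicts. Thinning followed by tidying creates no new ones.

To remove a conflict $(a_i,b_l)$, apply Observation 4.1 to its piece and the set
$$I=\{z\ne v: a_i\le z\le b_l\}.$$
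If we obtain a new joint $z\in I$, prolong $\alpha_i$ along a path to $z$. If $l\le s$, also prolong $\alpha_l$ backwards along a path from $z$. This removes the conflict.

Otherwise the new wires are disjoint on $I$. Take a path $P$ from $a_i$ to $b_l$ in the old piece.

- Suppose that $l\le s$ and that the first and last vertices of $P$ on the subflow lie on different wires. Prolong the two arcs to these vertices. They are compatible, since a path between them would stay in $I$.
- In all other cases, dropping at most one wire leaves a path from $a_i$ to $b_l$ that avoids the subflow, except at $v$ if $l=s+1$. Use it to merge $\alpha_i,\dots,\alpha_l$ into one arc, or, if $l=s+1$, to make $\alpha_i$ the last arc.

Tidy after each removal. Each original piece is thinned a bounded number of times, so we end with a $q$-rail without conflicts. For $1<i<s$, there is now a joint $z_i$ between $a_{i-1}$ and $b_{i+1}$. If $s>1$, let $z_s$ be the source of the last piece. ∎

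By compatibility, both $b_{i+1}$ and $a_i$ lie between $z_i$ and $z_{i+1}$. No arc meets the rail strictly between $z_s$ and $v$.

## 5 From Braided Cliques to Isomorphism

### 5.1 Simulating Tensors

Fix a graph with vertex set $\Omega$ and adjacency matrix $A$, and write $A_x$ for the column of $x$. The *homomorphism tensor* of a graph with labelled vertices counts its homomorphisms into the fixed graph with prescribed images of these vertices.

A *network* $N$ is a multigraph with some distinguished vertices, its *terminals*, and possibly some dangling edges. Edge directions are irrelevant here. Obtain $N^\bullet$ by subdividing every edge once and placing a leaf at the free end of every dangling edge. Label the terminals and these leaves.

A *reduct* of $N$ is a graph $L$ with the same labelled vertices such that the labelled leaves have degree one in $L$, and $N^\bullet$ contains a subdivision of $L$ in which every edge becomes a path of odd length. The network *simulates* every real linear combination of the homomorphism tensors of its reducts.

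Whatever is simulated after deleting part of a network, or after suppressing a non-terminal vertex of degree two, is simulated by the network itself. By multilinearity, simulations in parts that meet only in terminals or along dangling edges can be combined. In particular, series composition corresponds to the matrix product.

For $r\ge1$, define
$$M_r(x,y)=\langle A_x^{\otimes r},A_y^{\otimes r}\rangle.$$
This is the matrix of $r$ parallel edges, and it is positive semidefinite. For $k\in\mathbb Z$, we take the power $M_r^k$ on the range of $M_r$ and extend it by zero. Thus $M_r^0$ is the orthogonal projection onto the range, and
$$\sum_yM_r^0(x,y)A_y^{\otimes r}=A_x^{\otimes r}.\tag{2}$$
Generalised Vandermonde matrices with distinct positive nodes are non-singular. Hence any $|\Omega|$ powers of $M_r$ with distinct exponents span all its powers. By convention, every $M_0^k$ is the all-ones matrix.

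We need four notions for flows and two-terminal networks:

- A *$q$-theta* is a $q$-flow with internally disjoint wires.
- A *$q$-broom* is a $q$-theta, possibly preceded in series by a $q$-flow.
- A network is *$q$-rigid* if it contains a series composition of $q$-thetas between its terminals. A single vertex counts as rigid.
- A network is *$r$-universal* if it simulates $M_r^k$ for all $k\in\mathbb Z$.

Given $r$ exits of a flow, consider the network on the vertices from which one of them can be reached. Take the source as terminal and these exits as dangling edges. The set of exits is *good* if this network simulates, for every $k\in\mathbb Z$,
$$x\longmapsto\sum_yM_r^k(x,y)A_y^{\otimes r}.\tag{3}$$

**Lemma 5.1** (Flow lemma). *Let $r\ge1$ and $q>\max\{r,|\Omega|\}$. There is a $Q$ such that every $Q$-flow*

- *$(\mathrm F_r)$ is $q$-rigid or $r$-universal, and*
- *$(\mathrm H_r)$ has a $q$-broom as a subflow, or has a good set of $r$ exits.*

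*Proof of Theorem 1.4 (assuming Lemma 5.1).* Let $G\equiv_{\mathcal F}H$, and take $G+H$ as the fixed graph. Since $K_1\in\mathcal F$, it suffices by [11] to show that $\hom(F,G)=\hom(F,H)$ for every $F$ without isolated vertices.

Choose $Q$ from Lemma 5.1 large enough for all $r\le|V(F)|$. Take a braided $K_t$ in $\mathcal F$ with $t=|V(F)|(Q+1)$. Assign to each $i\in V(F)$ a root $x_i$ and $Q$ private further roots, its *relays*.

For each relay $i'$ of $i$, truncate $Q_{ii'}$ at its last vertex at even distance from $x_i$. By Definition 1.1, these paths form the $1$-subdivision of $Q$ edge-disjoint paths in a multigraph. Join their ends to a formal sink and delete directed cycles. This gives a $Q$-flow $N_i$ whose exits correspond to the relays.

Let $r=\deg(i)$. By $(\mathrm H_r)$, the flow $N_i$ simulates $\sum_xA_x^{\otimes r}$ on some $r$ exits. In the case of a broom, use $r$ paths of its theta. Otherwise use (3) with $k=0$, apply (2), and sum over the source. So there are reducts $L$, labelled only at their leaves, whose tensors $T_L$ satisfy
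$$\sum_Lc_{i,L}T_L=\sum_xA_x^{\otimes r}.\tag{4}$$
Absorb unlabelled components into the coefficients. Then (4) also holds in $G$ and in $H$ separately.

Assign the chosen exits of $N_i$ to the edges of $F$ at $i$. Given reducts $(L_i)_{i\in V(F)}$, form a graph as follows: for each edge of $F$, delete the two corresponding leaves and join their neighbours by an edge. This graph is a topological minor of the braided clique, since the new edge can be routed through the paths at the two relays. Hence it lies in $\mathcal F$.

Each $T_L$ equals $A^{\otimes r}$ applied to the tensor of $L$ without its leaves, labelled at their neighbours. Each new edge supplies such a factor $A$. We may therefore apply (4) at one vertex of $F$ after another. This expresses $\hom(F,G)$ as a linear combination of homomorphism counts from $\mathcal F$, and the same coefficients work for $H$. ∎

The rest of this section proves Lemma 5.1 by induction on $r$.

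Call two vertices *twins* if they have the same neighbourhood. Let $E$ be the indicator matrix of this equivalence relation, and let $\mu$ be the diagonal matrix of class sizes. On functions that are constant on twin classes, $E$ acts as $\mu$.

**Observation 5.2.** *A theta with at least $\max\{r,|\Omega|\}$ paths simulates $M_r$ and $E$.*

*Proof.* For $M_r$, keep $r$ paths. The subgraphs of a path of length two give $1$, $\deg x$, $\deg y$, and $M_1(x,y)$. So the theta simulates
$$\prod_{i=1}^{|\Omega|}\left(1-\frac{\deg x+\deg y-2M_1(x,y)}{i}\right)=E(x,y).\qquad∎$$

**Convention.** A flow or rail is *thick* if its number of wires exceeds a constant depending only on the fixed graph, on $r$ and $q$, and on the place in the argument. Every step below yields any prescribed thickness from a sufficiently thick input. Every piece undergoes a bounded number of steps. The constants can therefore be chosen from the last step backwards.

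### 5.2 Attaching the Arcs

Let $r\ge2$, put $j=r-1$, and assume Lemma 5.1 for all smaller values of $r$. We first treat the places where the arcs of a vine meet the rail.

An end of an arc is *firm* if it is a joint. To *make it firm* means to pass to a thick subflow and prolong the arc to a joint. The prolongation must avoid the subflow otherwise, but need not be directed.

**Lemma 5.3.** *Let an arc start at an inner vertex $b$ of a thick flow from $x$ to $y$. Then either this end can be made firm, or the flow, with the first edge of the arc dangling, simulates*
$$(x,y)\longmapsto\sum_wM_j^k(x,w)\,M_{j-1}^l(w,y)\,A_w\qquad\text{for all }k,l\in\mathbb Z.\tag{5}$$

Here and below, we use the same letter for a terminal and its image in $\Omega$.

*Proof.* Let $B=\{z:z\le b\}$. Every wire leaves $B$ exactly once. Shrinking the complement of $B$ to a sink gives a flow $N^-$. Shrinking $B$ and reversing all edges gives a flow $N^+$. Both have the edges leaving $B$ as their exits.

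Suppose that $N^-$ has a thick broom, whose theta starts at $z$. Take a path from $z$ to $b$ and its last vertex on the theta. Prolong the arc backwards to that vertex, then along one path of the theta to $z$, and drop that path from the flow. The end is now firm.

Suppose that $N^+$ has a thick broom, whose theta starts at $z'$. Extend it through $B$ along the original wires. Let $z$ be the latest vertex of $B$ on the resulting flow. A path from $z$ to $b$ meets this flow only in $z$. If at least half of the wires pass through $z$, keep those wires, and the end becomes firm at $z$. Otherwise drop them. One dropped wire leads from $z$ to $z'$ without meeting the remaining wires before $z'$, so the end becomes firm at $z'$.

Finally, suppose that neither flow has a thick broom. By $(\mathrm H_j)$, every sufficiently large set of exits of $N^-$ contains a good $j$-set. By Ramsey's theorem, there is a large set of exits all of whose $j$-subsets are good. Let $e$ be a member with the latest tail.

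A path from this tail to $b$ has no other vertex from which a member of the set can be reached. So the first edge of the arc can take the place of $e$. Among the other members, $(\mathrm H_{j-1})$ gives $j-1$ that are good for $N^+$; if $j=1$, take none. Combining the two simulations gives (5). ∎

The symmetric statement holds for an arc that ends at an inner vertex.

**Lemma 5.4.** *In a thick flow from $x$ to $y$, let one arc start at $b$ and another end at $a$, where $a\not\le b$. Then one of the following holds.*

1. *After passing to a thick rail and prolonging the arcs, each of the two ends is firm or is the only end inside a piece satisfying (5) or its symmetric version.*
2. *For all $k,l\in\mathbb Z$, the flow with the two dangling edges simulates*
$$(x,y)\longmapsto\sum_{w,w'}M_j^k(x,w)\,M_{j-1}(w,w')\,M_j^l(w',y)\,A_w\otimes A_{w'}.\tag{6}$$

*Proof.* The sets $B=\{z:z\le b\}$ and $B'=\{z:a\le z\}$ are disjoint. Thinning prolongs the two arcs inside $B$ and $B'$ respectively, so they stay disjoint.

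Apply Observation 4.1 to the set of remaining vertices. If it gives a joint, this joint separates the two ends. Apply Lemma 5.3 on each side.

Otherwise we have a thick subflow whose wires are disjoint between $B$ and $B'$. If its part in $B$ has a thick broom, make $b$ firm at a vertex of $B$ as above. Then apply Lemma 5.3 to the other end in the rest of the flow. The case of a broom in $B'$ is symmetric.

If neither part has a thick broom, apply the Ramsey argument above to $B$, and then to $B'$ within the wires obtained. Any $j-1$ of the remaining wires give (6). ∎

Take a thick rail and a vine from Lemma 4.3. Apply Lemma 5.4 between $z_i$ and $z_{i+1}$ for every $i<s$, unless $a_i=b_{i+1}$ is a joint. Ends that are not firm are called *soft*.

By (5) and (6), a soft end acts as a joint $w$ with the indicated matrices on its two sides. With this interpretation, the ends occur along the rail in the order
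$$u=b_1,\ b_2,\ a_1,\ b_3,\ a_2,\ \dots,\ b_s,\ a_{s-1},\ a_s=v.$$

For $i\le l$ with $b_i$ and $a_l$ firm, let $[i,l]$ be the network formed by the rail from $b_i$ to $a_l$ and the arcs $\alpha_i,\dots,\alpha_l$. The ends of these arcs cut the rail into *segments*. These are alternately *single*, lying under one arc, and *double*, lying under two. The first and last segments are single.

A segment is *stiff* if both its ends are firm and it is $q$-rigid. A single segment that is not stiff supplies every power of $M_j$. A double segment that is not stiff supplies $M_{j-1}$. If both ends are firm, this is $(\mathrm F_j)$ or $(\mathrm F_{j-1})$, where $M_0$ is obtained by deletion. Otherwise it follows from (5) or (6), since any remaining part of the segment is a thick flow and simulates some power.

Call $[i,l]$ a *string* if none of its single segments is stiff. Its stiff double segments divide a string into *blocks* $[i,i_1],[i_1+1,i_2],\dots$. Consecutive blocks overlap in such a segment.

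**Lemma 5.5.** *The network $[1,s]$ contains a series composition of $q$-thetas and strings from $u$ to $v$. Every block simulates $M_r$, also when the overlaps at its ends are shrunk to single vertices. A string whose overlaps consist of $d_1,\dots,d_c$ thetas simulates*
$$M_r\mu^{d_1}M_r\cdots\mu^{d_c}M_r.$$

*Proof.* Suppose that the single segment of $[i,l]$ under $\alpha_p$ is stiff. Then $[i,l]$ contains $[i,p-1]$, this segment, and $[p+1,l]$ in series, where empty ranges are omitted. The first assertion follows by induction.

Consider a block from $x$ to $y$. If it has one arc, use $M_j$ on the rail. Otherwise use $M_j^0$ on the first and last single segments, $M_j^{-1}$ on the other single segments, and $j-1$ parallel edges on the double segments. The overlaps at the ends do not obstruct this, as they simulate powers of $M_j$.

By (2), the $j$ edges leaving the first single segment carry $A_x^{\otimes j}$. The first arc carries a further factor $A_x$. At the start $w$ of the next single segment, $j$ of these edges meet and contribute $M_j(x,w)$. Multiplication by $M_j^{-1}$ gives $M_j^0$, so the $j$ edges leaving that segment again carry $A_x^{\otimes j}$.

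This continues along the block. The last segment yields $M_j(x,y)$ and the last arc yields $M_1(x,y)$. Their product is $M_r(x,y)$.

For the last assertion, use $E$ on every theta of an overlap. If there are $d$ thetas, this identifies the two ends of the overlap and inserts the weight $\mu^d$. ∎

### 5.3 Universality

*Proof of $(\mathrm F_r)$.* Write $M=M_r$, and fix $q'\ge q$. A *link* is a two-terminal network that contains a $q'$-flow between its terminals and simulates $M$. A network is *tame* if it is $r$-universal or contains a series composition of links between its terminals. Series compositions of tame networks are tame, and every tame network simulates a power of $M$.

**Claim 5.6.** *For every $q'$, every sufficiently thick flow is tame.*

*Proof of Claim.* For $r=1$, every thick flow is a link. Let $r\ge2$, and use Section 5.2 with $q'$ in place of $q$.

Let $\mathcal S(N)$ be the vector space of matrices $T$ simulated by $N$ with $T=M^0TM^0$. The matrix $M^0\mu^dM^0$ is positive definite on the range of $M$. So, by Lemma 5.5, $\mathcal S(N)$ contains a matrix invertible on this range whenever $N$ contains a thick flow. Consequently, composing a network in series with such an $N$ does not decrease $\dim\mathcal S$.

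Suppose that the claim fails. The minimum of $\dim\mathcal S(N)$ over non-tame networks containing a $Q$-flow is bounded and non-decreasing in $Q$. Hence it equals a constant $\delta$ for all $Q\ge Q_0$.

Take a much thicker non-tame network with $\dim\mathcal S=\delta$, and apply Lemma 5.5 with a thick $Q_0$-rail. One of the resulting strings is not tame, and its dimension is at most $\delta$.

Let $Y_c$ be the union of the first $c$ blocks of this string. Then $\dim\mathcal S(Y_c)\le\delta$ for all $c$. Since $Y_1$ is a link, there is a $c$ such that $Y_c$ is tame and $Y_{c+1}$ is not. The overlap of blocks $c$ and $c+1$ consists of $d\ge1$ thetas, as otherwise $Y_{c+1}$ would be tame.

Obtain $X$ from $Y_c$ by removing its last arc and this overlap. The network $Y_{c+1}$ contains $X$ in series with block $c+1$, so $X$ is not tame. It contains a $Q_0$-flow, because the single segments of a string are non-trivial. Thus $\mathcal Z=\mathcal S(X)$ has dimension at least $\delta$.

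Let $T$ be an element of $\mathcal S$ for the rail of block $c+1$ after the overlap, invertible on the range of $M$. Then $\mathcal S(Y_{c+1})$ contains the four spaces
$$\mathcal ZM,\qquad\mathcal Z\mu^dM,\qquad\mathcal Z\mu^dT,\qquad\mathcal ZM^dT.$$
The first two use block $c+1$, with the overlap kept or shrunk. The last two use only its rail, with $E$ or $M$ on the thetas of the overlap.

Each space has dimension at least $\delta$, so all four coincide. Therefore
$$\mathcal Z=\mathcal Z\mu^dM^0=\mathcal ZM^d.$$
Since $\mathcal ZM^d\subseteq\mathcal S(Y_c)$, we get $\mathcal Z=\mathcal S(Y_c)$. So $\mathcal Z$ contains a power of $M$. Being closed under multiplication by $M^d$, it contains all powers. Hence $X$ is $r$-universal, a contradiction. ∎

We now prove the following by induction on $k$: every sufficiently thick flow is $q$-rigid, or is $r$-universal, or simulates powers of $M$ with $k$ distinct positive exponents. The case $k=1$ follows from Claim 5.6.

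For the inductive step, apply Claim 5.6 with a very large $q'$. We may assume that the flow contains a series composition of links. If all links are $q$-rigid, or one is $r$-universal, we are done. So consider a link that is neither.

By Observation 4.1, this link contains two thick flows in series. Neither is $r$-universal, and they are not both $q$-rigid. By induction, their composition simulates powers with $k$ distinct exponents, all at least $2$. The link also simulates $M$. Using $M$ on all other links gives $k+1$ distinct exponents.

The case $k=|\Omega|$ is $(\mathrm F_r)$. ∎

### 5.4 Good Exits

*Proof of $(\mathrm H_r)$.* Let $N$ be a thick flow without a $q$-broom. If a thick subflow has an inner joint, then the part after this joint also has no $q$-broom. By Observation 4.1, we can therefore find a thick subflow with any prescribed number of inner joints.

For $r=1$, this gives a wire with more than $|\Omega|$ edges. Suppressing vertices yields (3) for $k=1,\dots,|\Omega|$, and hence for all $k$. Let $r\ge2$.

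**Claim 5.7.** *Every sufficiently thick flow without a $q$-broom simulates (3) for some $r$ exits and some $k$, using only vertices from which one of these exits can be reached.*

*Proof of Claim.* Take a rail and vine as in Section 5.2. By $(\mathrm H_j)$, the part of the rail after $z_s$ has $j$ good exits. It thus acts as an arbitrary power of $M_j$ followed by a vertex with $j$ dangling edges.

Run the proof of Lemma 5.5, treating the segment that ends in $v$ as not stiff. Consider the last block $[i,s]$, and let $x$ be the image of $b_i$. On its last segment use $M_j^{-1}$, or $M_j^0$ if $i=s$. The computation in that proof gives $A_x^{\otimes r}$ on the $j$ good exits and the last edge of $\alpha_s$.

The rail from $u$ to $b_i$ is trivial or, by $(\mathrm F_r)$, simulates a power of $M=M_r$. This gives (3). Every vertex used can reach one of the chosen exits. ∎

To obtain all exponents, we process $N$ in rounds. Each round selects a joint $z$ of a thick rail in the current flow, and continues with the part after $z$. There are two kinds of round.

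- In a *plain round*, $z$ is an inner joint given by Observation 4.1.
- In a *leg round*, $z=z_s$ is given by Lemma 4.3. We retain $\alpha_s$ as a *leg*. It runs from the part up to $z$ to an exit and avoids the inner vertices of the part after $z$.

Perform $|\Omega|^3$ plain rounds, then $r-1$ leg rounds, then $|\Omega|$ plain rounds, and finally one leg round.

Suppose that in some round the part up to $z$ is $r$-universal. Combine it with $(\mathrm F_r)$ for the earlier parts and with Claim 5.7 for the remainder. This gives a good set of exits.

Otherwise, by $(\mathrm F_r)$, all these parts are $q$-rigid, and together they contain a chain of thetas. Prolong each leg backwards until it reaches a joint of the chain. This costs each theta at most one path. We show that the $r$ exits of the legs are good.

Let $w$ be the joint of the first leg. Use $E$ on all thetas from $w$ to some joint between the last two legs, and keep only one path from there to the last leg. This simulates $\mu(w)^dA_w^{\otimes r}$, where $d$ is the number of thetas used. There are at least $|\Omega|$ consecutive choices of $d$. By linear combination, every integer exponent $d$ is available.

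Before $w$ there are $n\ge|\Omega|^3$ thetas. On functions constant on twin classes, each supplies $M$ and $\mu$. Put $p=|\Omega|^2$. A group of $p$ consecutive thetas supplies
$$\mu^cM\mu^{p-1-c}\qquad\text{for }0\le c<p.$$
By the Cayley–Hamilton theorem, applied to conjugation by $\mu$, it supplies this matrix for every $c\in\mathbb Z$.

Let $1\le k\le|\Omega|$. In the first $k$ groups, choose $c$ so that the powers of $\mu$ between the factors $M$ cancel, starting with $c=0$. Use $\mu$ on all remaining thetas. The product is $M^k\mu^{n-k}$.

Taking $d=k-n$ gives (3) for $k=1,\dots,|\Omega|$, and hence for every $k$. All vertices used can reach the exit of a leg. ∎

This completes the proofs of Lemma 5.1, Theorem 1.4, and Theorem 1.2.

## 6 Bounded Local Connectivity

*Proof of Corollary 1.5.* The class is closed under topological minors. By Theorem 1.4, it suffices to find a braided $K_t$ in it for every $t$.

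Let $D_1$ be a path of length two. Obtain $D_{p+1}$ by placing two copies of $D_p$ in series and joining the outer ends by a new path of length two. The ends of $D_t$ are joined by $t$ even paths that meet only at even distance from the ends.

For each $i\le t$, take $2t$ copies of $D_t$ in series, with joints $x^i_0,\dots,x^i_{2t}$. Add the *cross edges* $x^i_{2j}x^j_{2i}$ for $i\neq j$. Let $Q_{ij}$ run from $x^i_0$ to $x^i_{2j}$ along the $j$-th path of each copy. This gives a braided $K_t$.

Every vertex $y$ of degree greater than two is an end of at most two copies of graphs $D_p$ that together contain all its edges other than a cross edge. Call these copies its *wings*. Let $x$ be another vertex of degree greater than two. As the copies are nested, we may assume, after exchanging $x$ and $y$, that $x$ is not an inner vertex of a wing of $y$.

Consider internally disjoint paths from $y$ to $x$. At most one starts in each wing, unless $x$ is the other end of that wing, in which case at most two do. So there are at most three paths, except possibly when $y$ has a cross edge and $x$ is the other end of one of its wings. In that case $x$ has no cross edge, and we exchange the two vertices. ∎

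## 7 Conclusion

We characterised the topological-minor-closed classes whose homomorphism counts determine graphs up to isomorphism. The criterion is the presence of arbitrarily large braided cliques. Whenever it fails, the CFI graphs of a complete graph witness the failure.

Two questions remain open. First, are the first two assertions of Theorem 1.2 equivalent for all classes closed under subgraphs? Theorem 1.3 needs no closure assumption, but the proof of Theorem 1.4 shortens paths throughout. The third assertion would need a further parity condition, since bipartite graphs contain braided cliques and do not determine isomorphism.

Second, can $n$ in Theorem 1.3 be taken polynomial in $t$? Such bounds are known when one asks only for a clique minor [9] or only for a clique immersion [7].

## References

1. T. Abrishami, M. Briański, J. Davies, X. Du, J. Masaříková, P. Rzążewski, B. Walczak. Burling graphs in graphs with large chromatic number. arXiv:2510.19650.
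2. J.-Y. Cai, M. Fürer, N. Immerman. An optimal lower bound on the number of variables for graph identification. *Combinatorica* 12, 1992.
3. M. Cygan, P. Komosa, D. Lokshtanov, M. Pilipczuk, M. Pilipczuk, S. Saurabh, M. Wahlström. Randomized contractions meet lean decompositions. *ACM Trans. Algorithms* 17, 2021. arXiv:1810.06864.
4. G. A. Dirac. Some theorems on abstract graphs. *Proc. London Math. Soc.* (3) 2, 1952.
5. Z. Dvořák. On recognizing graphs by numbers of homomorphisms. *J. Graph Theory* 64, 2010.
6. D. Gale, L. S. Shapley. College admissions and the stability of marriage. *Amer. Math. Monthly* 69, 1962.
7. A. Jiménez, B. Moore, D. A. Quiroz, Y. Yoo. Homomorphism counting for immersion-closed classes is not isomorphism. arXiv:2602.08738.
8. P. Klein, S. A. Plotkin, S. Rao. Excluded minors, network decomposition, and multicommodity flow. *STOC* 1993.
9. A. Kristjánsson, B. Moore, D. Neuen, D. E. Roberson, T. Seppelt, B. Young. Oddomorphing a vortex: a proof of the weak Roberson conjecture. arXiv:2612.30944.
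10. J. Kurkofka. Every infinitely edge-connected graph contains the Farey graph or $T_{\aleph_0}*t$ as a minor. arXiv:2004.06710.
11. L. Lovász. Operations with structures. *Acta Math. Acad. Sci. Hungar.* 18, 1967.
12. L. Lovász, B. Szegedy. Contractors and connectors of graph algebras. *J. Graph Theory* 60, 2009.
13. L. Mančinska, D. E. Roberson. Quantum isomorphism is equivalent to equality of homomorphism counts from planar graphs. *FOCS* 2020.
14. D. Neuen, T. Seppelt. Distinguishing graphs by counting homomorphisms from sparse graphs. *LICS* 2026. arXiv:2601.18602.
15. J. S. Pym. The linking of sets in graphs. *J. London Math. Soc.* 44, 1969.
16. D. E. Roberson. Oddomorphisms and homomorphism indistinguishability over graphs of bounded degree. arXiv:2206.10321.
17. N. Robertson, P. D. Seymour. Graph minors XIII: the disjoint paths problem. *J. Combin. Theory Ser. B* 63, 1995.
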